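\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand\GF{\operatorname{GF}}
\newcommand\cF{\mathcal{F}}
\newcommand\cB{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{case}{Case}
\newtheorem*{theorem1}{Theorem~\ref{thm:main}}
\newtheorem*{theorem2}{Theorem~\ref{thm:free}}
\newtheorem*{theorem3}{Theorem~\ref{thm:dichotomy}}

\title{Delta-matroid parity, Lorentzian polynomials,\\ and $\Gamma$-graphic delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parity problem asks for a feasible set of a delta-matroid that splits as few of some given pairs as possible.
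It contains graph matching, matroid intersection, and matroid parity, and it is intractable in general.
We prove that, for every delta-matroid, the polynomial counting the optimal solutions by the elements separated from their mates is Lorentzian.
No representability or evenness is assumed.
This gives ultra log-concavity and correlation inequalities for parity in arbitrary matroids, for general factors of graphs, and for branchings of group-labelled digraphs.
We also determine the complexity of the parity problem for the $\Gamma$-graphic delta-matroids of Kim, Lee, and Oum.
For a finite abelian group $\Gamma$, it is solvable in polynomial time if $2\Gamma=0$ and is NP-complete otherwise.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study what remains of the theory of matroids when the feasible sets of a delta-matroid are subject to parity constraints.
Kim, Lee, and Oum~\cite{KLO} showed that several tree packing problems are linear optimization problems over a single delta-matroid, so that the greedy algorithm solves them.
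The next problem after greedy optimization is the following.

Let $\Pi$ be a set of disjoint $2$-element subsets, called \emph{pairs}, of a finite set $E$.
An element of $F\subseteq E$ is \emph{exposed} in $F$ if it lies in a pair whose other element is not in $F$.
Let $S(F)$ be the set of exposed elements of $F$.

\begin{tcolorbox}
\textsc{Delta-Matroid Parity}\\
\textbf{Input:} A delta-matroid $M=(E,\cF)$ and a partition $\Pi$ of $E$ into pairs.\\
\textbf{Problem:} Find $F\in\cF$ minimizing $|S(F)|$.
\end{tcolorbox}

Geelen, Iwata, and Murota~\cite{GIM} gave a min-max theorem and a polynomial-time algorithm when $M$ is represented by a skew-symmetric matrix; see Koana and Wahlstr\"om~\cite{KW} for faster algorithms.
In general the problem needs exponentially many oracle calls, even if $M$ is a matroid~\cite{JK,Lovasz}.
Our first theorem shows that the optimal solutions nevertheless satisfy the same quadratic inequalities as the bases of a matroid.
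We recall the definition of a Lorentzian polynomial in Section~\ref{sec:prelim}.
For a map $t:\Pi\to\mathbb{R}_{>0}$, let $t(F)$ be the product of $t(p)$ over the pairs $p\subseteq F$.
For a set $X$, let $x^X=\prod_{e\in X}x_e$.

\begin{theorem}\label{thm:main}
Let $M=(E,\cF)$ be a delta-matroid, $\Pi$ be a partition of $E$ into pairs, and $t:\Pi\to\mathbb{R}_{>0}$.
If $d=\min_{F\in\cF}|S(F)|$, then
\[
\sum_{F\in\cF,\ |S(F)|=d} t(F)\,x^{S(F)}
\]
is Lorentzian.
\end{theorem}

It was known that the support of this polynomial is the set of bases of a matroid; this follows from the composition theorem of Bouchet and Cunningham~\cite{BC}.
The new information concerns the coefficients, which count solutions.

Several special cases were known.
If every element of a matroid is paired with a new loop, then Theorem~\ref{thm:main} says that the basis generating polynomial is Lorentzian, as proved by Br\"and\'en and Huh~\cite{BH} and by Anari, Liu, Oveis Gharan, and Vinzant~\cite{ALOV}.
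For maximum matchings of a graph counted by their uncovered vertices, it follows from the theorem of Heilmann and Lieb~\cite{HL}.
Their method extends to delta-matroids whose generating polynomials have no zeros in a product of half-planes; see~\cite{AASV,Anari,DK} for recent work on such polynomials.
Already the Fano matroid lacks this property~\cite{COSW}.
When all pairs run between two matroids, one can instead apply differential operators that preserve Lorentzian polynomials~\cite{BH,RSW}; for recent results on log-concavity and approximate counting in matroid intersection, see~\cite{CL,OpenAI,Schweitzer}.
Neither method applies to pairs inside a single arbitrary matroid, and as far as we know Theorem~\ref{thm:main} is new in that case.

\begin{corollary}\label{cor:ulc}
Let $M=(E,\cF)$ be a delta-matroid, $\Pi$ be a partition of $E$ into pairs, and $d=\min_{F\in\cF}|S(F)|\geq1$.
Let $F$ be chosen uniformly from the feasible sets with $|S(F)|=d$.
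\begin{enumerate}[label=\rm(\roman*)]
\item For every $A\subseteq E$, the sequence $\Pr[\,|S(F)\cap A|=i\,]/\binom{d}{i}$, $0\leq i\leq d$, is log-concave and has no internal zeros.
\item For distinct $e,f\in E$, we have $\Pr[e,f\in S(F)]\leq 2\left(1-\frac1d\right)\Pr[e\in S(F)]\Pr[f\in S(F)]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $t\equiv1$ in Theorem~\ref{thm:main}.
For (i), substitute $y$ for $x_e$ if $e\in A$ and $z$ otherwise, and apply \ref{item:sub} and \ref{item:biv} of Theorem~\ref{thm:BH}.
For (ii), apply \ref{item:ray} of Theorem~\ref{thm:BH} at the all-one vector.
\end{proof}

We derive Theorem~\ref{thm:main} from a version in which some elements are unpaired.
It also holds for the valuated delta-matroids of Dress and Wenzel~\cite{DW}.

\begin{theorem}\label{thm:free}
Let $M=(E,\cF)$ be a delta-matroid, and let $\omega:\cF\to\mathbb{R}$ be either identically zero or a valuation of $M$.
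Let $\Pi$ be a set of disjoint pairs in $E$, let $T$ be the set of unpaired elements, and let $t:\Pi\to\mathbb{R}_{>0}$.
Suppose that $\mathcal{P}=\{F\in\cF:S(F)=\emptyset\}$ is nonempty, and let $d=\min_{F\in\mathcal{P}}|F\cap T|$.
Then
\[
\sum_{F\in\mathcal{P},\ |F\cap T|=d} t(F)\,e^{\omega(F)}\,x^{F\cap T}
\]
is Lorentzian.
\end{theorem}

Here are two applications to graphs.
A set $B$ of integers has \emph{no long gap} if no two consecutive integers between $\min B$ and $\max B$ are both missing from $B$.
These are the degree constraints in the general factor theorem of Cornu\'ejols~\cite{Cornuejols}.

\begin{corollary}\label{cor:factor}
Let $G=(V,E)$ be a loopless graph.
For each $v\in V$, let $B_v$ be a nonempty finite set of nonnegative integers with no long gap.
For $\alpha\in\mathbb{Z}_{\geq0}^V$, let $c_\alpha$ be the number of sets $F\subseteq E$ such that $\deg_F(v)+\alpha_v\in B_v$ for all $v\in V$.
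If $d$ is the minimum of $|\alpha|=\sum_v\alpha_v$ subject to $c_\alpha\neq0$, then $\sum_{|\alpha|=d}c_\alpha\prod_{v}x_v^{\alpha_v}/\alpha_v!$ is Lorentzian.
\end{corollary}
\begin{proof}
Let $N\geq\max_v\max B_v$.
Let $E_v$ consist of the half-edges at $v$ and $N$ new elements.
The subsets of $E_v$ with size in $B_v$ form a delta-matroid, because $B_v$ has no long gap.
Apply Theorem~\ref{thm:free} to the direct sum of these delta-matroids, pairing the two halves of each edge.
Substitute $x_v/N$ for the variable of each new element of $E_v$.
We obtain the Lorentzian polynomial $\sum_{|\alpha|=d}c_\alpha\prod_v\binom{N}{\alpha_v}(x_v/N)^{\alpha_v}$.
Now let $N\to\infty$.
\end{proof}

A \emph{spanning branching} of a digraph is a set $F$ of arcs that is acyclic in the underlying graph and has at most one arc entering each vertex.
Its set $R(F)$ of \emph{roots} consists of the vertices entered by no arc of $F$.
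For an abelian group $\Gamma$ and a map $\gamma:V(G)\to\Gamma$, we write $\mathcal{G}(G,\gamma)$ for the delta-matroid of acyclic $\gamma$-nonzero edge sets of a graph $G$, introduced in~\cite{KLO} and defined in Section~\ref{sec:prelim}.

\begin{corollary}\label{cor:branching}
Let $D$ be a digraph with underlying graph $G$, and let $\gamma:V(G)\to\Gamma$.
If $D$ has a $\gamma$-nonzero spanning branching, then the sum of $x^{R(F)}$ over all such branchings $F$ with the fewest roots is Lorentzian.
\end{corollary}
\begin{proof}
For each vertex $v$, take the rank-one uniform matroid on $v$ together with copies of the arcs entering~$v$.
Apply Theorem~\ref{thm:free} to the direct sum of $\mathcal{G}(G,\gamma)$ and these matroids, pairing each arc with its copy.
\end{proof}

It is natural to ask whether the greedy algorithm for $\Gamma$-graphic delta-matroids in~\cite{KLO} can be extended to a parity algorithm.

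\begin{tcolorbox}
\textsc{$\Gamma$-Graphic Parity}\\
\textbf{Input:} A graph $G$, a map $\gamma:V(G)\to\Gamma$, and a partition $\Pi$ of $E(G)$ into pairs.\\
\textbf{Problem:} Decide whether some acyclic $\gamma$-nonzero set in $G$ is a union of pairs.
\end{tcolorbox}

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a finite abelian group.
If $2g=0$ for all $g\in\Gamma$, then \textsc{$\Gamma$-Graphic Parity} is solvable in polynomial time.
Otherwise it is NP-complete, even if only three vertices have nonzero labels.
\end{theorem}

So the polynomial in Theorem~\ref{thm:main} is Lorentzian even for explicit classes in which its degree is NP-hard to compute.
The same proof settles the following directed form of the tree packing problem of~\cite{KLO}.

\begin{corollary}\label{cor:directed}
Fix an integer $k\geq2$.
Consider the problem of deciding whether a digraph has a spanning branching with a prescribed set of roots in which no component has order divisible by $k$.
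It is solvable in polynomial time for $k=2$, and it is NP-complete for $k\geq3$, even with two roots.
\end{corollary}

Theorem~\ref{thm:free} concerns only the terms of lowest degree, and it gives no algorithm for counting.
The restriction on the degree is necessary: the delta-matroid with feasible sets $\emptyset$, $\{1,2\}$, $\{3,4\}$, $\{1,2,3,4\}$ has quadratic part $x_1x_2+x_3x_4$, which is not Lorentzian.
We believe that the following inequality is the right substitute in higher degrees, but we have not been able to prove it.

\begin{conjecture}\label{conj}
Let $M=(E,\cF)$ be an even delta-matroid and $\Pi$ be a set of disjoint pairs leaving a set $T$ of four elements unpaired.
For $X\subseteq T$, let $z(X)$ be the number of sets $F\in\cF$ with $S(F)=\emptyset$ and $F\cap T=X$.
Then for every $X\subseteq T$ and $e\in T$,
\[
\sqrt{z(X)\,z(T-X)}\leq\sum_{f\in T-\{e\}}\sqrt{z(X\triangle\{e,f\})\,z\bigl(T-(X\triangle\{e,f\})\bigr)}.
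\]
\end{conjecture}

Proposition~\ref{prop:key} and Lemma~\ref{lem:four} prove this whenever one of the eight values of $z$ in the inequality is zero.

Section~\ref{sec:prelim} collects the definitions and known results that we need.
Section~\ref{sec:near} describes the feasible sets of a delta-matroid near an infeasible set.
We prove Theorems~\ref{thm:free} and~\ref{thm:main} in Section~\ref{sec:pairs}, and Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:directed} in Section~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite, and parallel edges are allowed.
We write $X\triangle Y$ for the symmetric difference of $X$ and $Y$.

\paragraph{Delta-matroids.}
Following Bouchet~\cite{Bouchet1987}, a \emph{delta-matroid} $M=(E,\cF)$ consists of a finite set $E$ and a nonempty family $\cF$ of \emph{feasible} subsets satisfying the \emph{exchange axiom}: for $X,Y\in\cF$ and $e\in X\triangle Y$, some $f\in X\triangle Y$ satisfies $X\triangle\{e,f\}\in\cF$.
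Here $f=e$ is allowed.
We call $M$ \emph{even} if the sizes of all feasible sets have the same parity.
A matroid is regarded as the delta-matroid of its bases.
Direct sums of delta-matroids are delta-matroids, and so is the \emph{twist} $M\triangle U=(E,\{F\triangle U:F\in\cF\})$.

For $U\subseteq E$, let
\[
\rho(U)=\min_{F\in\cF}|U\triangle F|,\qquad
\cB(U)=\{U\triangle F: F\in\cF,\ |U\triangle F|=\rho(U)\}.
\]
The smallest feasible sets of a delta-matroid are the bases of a matroid~\cite{Bouchet1989}.
Applying this to $M\triangle U$ gives the following.

\begin{lemma}\label{lem:lower}
For every $U\subseteq E$, the family $\cB(U)$ is the set of bases of a matroid of rank $\rho(U)$ on $E$.
\end{lemma}

An element is \emph{idle at $U$} if it lies in no member of $\cB(U)$.

A \emph{valuation} of $M$ is a map $\omega:\cF\to\mathbb{R}$ such that, for $X,Y\in\cF$ and $e\in X\triangle Y$, there is $f\in(X\triangle Y)-\{e\}$ for which $X\triangle\{e,f\}$ and $Y\triangle\{e,f\}$ are feasible and
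\[
\omega(X)+\omega(Y)\leq\omega(X\triangle\{e,f\})+\omega(Y\triangle\{e,f\}).
\]
A delta-matroid with a valuation is even, and a valuation of a matroid is a valuated matroid.

For a symmetric or skew-symmetric $E\times E$ matrix $A$, the sets $X$ with nonsingular principal submatrix $A[X]$ form a delta-matroid $M(A)$~\cite{Bouchet1988}.
Skew-symmetric matrices have zero diagonal, also in characteristic~$2$.

\paragraph{Identifying a pair.}
The next lemma is a form of the composition theorem of Bouchet and Cunningham~\cite{BC}.
We include its short proof.

\begin{lemma}\label{lem:identify}
Let $(E,\cF)$ be a delta-matroid and $p=\{a,b\}$ be a pair in $E$.
If $\cF'=\{F-p:F\in\cF,\ |F\cap p|\neq1\}$ is nonempty, then $(E-p,\cF')$ is a delta-matroid.
\end{lemma}
\begin{proof}
Let $X,Y\in\cF$ with $|X\cap p|\neq1$ and $|Y\cap p|\neq1$, and let $e\in(X\triangle Y)-p$.
Choose $f\in X\triangle Y$ with $X'=X\triangle\{e,f\}\in\cF$.
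If $f\notin p$, then we are done.
Otherwise $p\subseteq X\triangle Y$, and we may assume $f=a$.
There is $g\in X'\triangle Y$ with $X'\triangle\{b,g\}\in\cF$, and $g\notin\{a,e\}$.
If $g=b$, then $(X-p)\triangle\{e\}\in\cF'$.
If not, then $(X-p)\triangle\{e,g\}\in\cF'$ and $g\in(X\triangle Y)-p$.
\end{proof}

\paragraph{$\Gamma$-graphic delta-matroids.}
Let $G$ be a graph and $\gamma:V(G)\to\Gamma$, where $\Gamma$ is an abelian group.
An edge set $F$ is \emph{$\gamma$-nonzero} if each component $C$ of $(V(G),F)$ either has $\sum_{v\in V(C)}\gamma(v)\neq0$, or spans a component of $G$ on which $\gamma$ vanishes.
By~\cite[Theorem~1.1]{KLO}, the acyclic $\gamma$-nonzero sets are the feasible sets of a delta-matroid $\mathcal{G}(G,\gamma)$.

\paragraph{Lorentzian polynomials.}
We use the characterization in~\cite[Theorem~2.25]{BH} as the definition.
A homogeneous polynomial $h$ of degree $d$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and, when $d\geq2$, the Hessian of every partial derivative of $h$ of order $d-2$ has at most one positive eigenvalue.
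If $h$ is multiaffine, then the support is M-convex exactly when it is the set of bases of a matroid.

\begin{theorem}[Br\"and\'en and Huh~\cite{BH}]\label{thm:BH}
The following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{item:sub} Lorentzian polynomials of a given degree are closed under limits and under substituting nonnegative linear forms for the variables.
\item\label{item:biv} If $\sum_i a_iy^iz^{d-i}$ is Lorentzian, then $a_i/\binom di$ is log-concave and has no internal zeros.
\item\label{item:ray} If $h$ is Lorentzian of degree $d\geq1$, then $h\,\partial_e\partial_fh\leq2(1-\frac1d)\,\partial_eh\,\partial_fh$ on the nonnegative orthant.
\item\label{item:val} If $\omega$ is a valuation of a matroid, then $\sum_Be^{\omega(B)}x^B$, summed over its bases, is Lorentzian.
\end{enumerate}
\end{theorem}

A symmetric matrix has at most one positive eigenvalue if and only if its quadratic form is not positive definite on any $2$-dimensional subspace.
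In particular, this property passes to principal submatrices, and it holds if the form is nonpositive on a hyperplane.

\begin{lemma}\label{lem:border}
Let $H$ be a symmetric matrix and $r$ be a nonzero vector.
If $\left(\begin{smallmatrix}H&r\\ r^T&0\end{smallmatrix}\right)$ has at most one positive eigenvalue, then $y^THy\leq0$ for all $y$ with $r^Ty=0$.
\end{lemma}
\begin{proof}
Suppose that $r^Ty=0$ and $y^THy>0$.
The Gram matrix of $(y,0)$ and $(r,s)$ under the bordered matrix is
\[
\begin{pmatrix}y^THy& y^THr\\ y^THr& r^THr+2s\,r^Tr\end{pmatrix}.
\]
It is positive definite for large $s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:four}
Let $H$ be a nonnegative symmetric $4\times4$ matrix with zero diagonal and at most one positive eigenvalue.
Let $\alpha=H_{12}H_{34}$, $\beta=H_{13}H_{24}$, and $\delta=H_{14}H_{23}$.
Then each of $\sqrt\alpha$, $\sqrt\beta$, $\sqrt\delta$ is at most the sum of the other two.
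In particular, if $\alpha=0$, then $\beta=\delta$.
\end{lemma}
\begin{proof}
If $H$ is nonsingular, then, as its trace is zero, it has one positive and three negative eigenvalues.
So in all cases $\det H=\alpha^2+\beta^2+\delta^2-2(\alpha\beta+\alpha\delta+\beta\delta)\leq0$.
By Heron's formula, this is equivalent to the three triangle inequalities.
\end{proof}

\section{Delta-matroids near an infeasible set}\label{sec:near}

Throughout this section, $M=(E,\cF)$ is a delta-matroid.
The first two lemmas show that changing only idle elements cannot improve an infeasible set.

\begin{lemma}\label{lem:one}
If $\rho(U)=1$ and all elements of $X$ are idle at $U$, then $U\triangle X\notin\cF$.
\end{lemma}
\begin{proof}
Choose $e$ with $U\triangle\{e\}\in\cF$, so that $e\notin X$.
Suppose that $U\triangle X\in\cF$.
Apply the exchange axiom to $U\triangle\{e\}$, $U\triangle X$, and $e$.
Then either $U\in\cF$ or $U\triangle\{f\}\in\cF$ for some $f\in X$.
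Both are impossible.
\end{proof}

\begin{lemma}\label{lem:two}
If $\rho(U)=\rho(U')=2$ and all elements of $U\triangle U'$ are idle at $U$, then $\cB(U)=\cB(U')$.
\end{lemma}
\begin{proof}
Let $B'\in\cB(U')$ and $Y=U'\triangle B'$.
Let $Z$ be the set of elements of $U\triangle Y$ that are not idle at $U$.
Then $Z\subseteq B'$.
Choose $B\in\cB(U)$ with $|B-Z|$ minimum.

Suppose that $B=\{k,\ell\}$ with $k\notin Z$.
As $k$ is not idle at $U$, we have $k\notin U\triangle Y$, and so $k\in(U\triangle B)\triangle Y$.
The exchange axiom gives $f\in(U\triangle B)\triangle Y$ such that $U\triangle B\triangle\{k,f\}\in\cF$.
Since $\rho(U)=2$, we have $f\notin B$.
So $\{\ell,f\}\in\cB(U)$ and $f\in Z$, contradicting the choice of $B$.

Hence $B\subseteq Z\subseteq B'$, and $B'=B\in\cB(U)$.
This proves $\cB(U')\subseteq\cB(U)$.
In particular, all elements of $U\triangle U'$ are idle at $U'$, and the reverse inclusion follows by symmetry.
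\end{proof}

A \emph{weighting} of $M$ is a map $\mu:2^E\to\mathbb{R}_{\geq0}$ that is positive exactly on $\cF$.
If $\rho(U)=2$, let $H_U$ be the symmetric $E\times E$ matrix with zero diagonal whose $(i,j)$-entry is $\mu(U\triangle\{i,j\})$ for $i\neq j$.
We call $\mu$ \emph{admissible} if the following hold.
\begin{enumerate}[label=\rm(L\arabic*)]
\item\label{L1} If $\rho(U)=2$, then $H_U$ has at most one positive eigenvalue.
\item\label{L2} If $\rho(U)=\rho(U')=2$ and all elements of $U\triangle U'$ are idle at $U$, then $H_{U'}$ is a positive multiple of $H_U$.
\end{enumerate}

\begin{lemma}\label{lem:admissible}
Let $\omega:\cF\to\mathbb{R}$ be identically zero or a valuation of $M$.
Then the weighting given by $\mu(F)=e^{\omega(F)}$ for $F\in\cF$ is admissible.
\end{lemma}
\begin{proof}
First let $\omega\equiv0$.
If $\rho(U)=2$, let $C_1,\dots,C_m$ be the parallel classes of non-loops in the rank-$2$ matroid given by Lemma~\ref{lem:lower}.
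With $s_i=\sum_{e\in C_i}y_e$, we have
\[
y^TH_Uy=\Bigl(\sum_is_i\Bigr)^2-\sum_is_i^2.
\]
This is nonpositive on the hyperplane $\sum_is_i=0$, which proves \ref{L1}.
Lemma~\ref{lem:two} gives \ref{L2}.

Now let $\omega$ be a valuation, so that $M$ is even.
Let $\rho(U)=2$.
Apply the definition of a valuation to $U\triangle B$ and $U\triangle B'$, where $B,B'\in\cB(U)$, and to $e\in B-B'$.
The resulting element $f$ lies in $B'-B$, because $U\notin\cF$.
So $B\mapsto\omega(U\triangle B)$ is a valuated matroid of rank $2$, and \ref{L1} follows from \ref{item:val} of Theorem~\ref{thm:BH}.

We prove \ref{L2} by induction on $|U\triangle U'|$, and we may assume that $U\neq U'$.
By Lemma~\ref{lem:two}, $\cB(U)=\cB(U')$.
Take $B\in\cB(U)$ and $e\in U\triangle U'$.
The exchange axiom for $U\triangle B$ and $U'\triangle B$ gives $e'\in U\triangle U'$ with $U\triangle B\triangle\{e,e'\}\in\cF$, and $e'\neq e$ because $M$ is even.
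Let $U''=U\triangle\{e,e'\}$.
It is infeasible, since $e$ is idle at $U$, and so $\rho(U'')=2$ by evenness.
By Lemma~\ref{lem:two}, $\cB(U'')=\cB(U)$.
Thus the induction hypothesis applies to $U''$ and $U'$, and it remains to compare $H_U$ with $H_{U''}$.

Let $\{i,j\}$ and $\{i,k\}$ be distinct members of $\cB(U)$, and let $V=U\triangle\{i,e\}$.
Then $V$ is infeasible and $V\triangle\{j,e\}$ is feasible, so $\rho(V)=2$.
The $(e,e')$-entry of $H_V$ is $\mu(U\triangle\{i,e'\})=0$.
Lemma~\ref{lem:four}, applied to the principal submatrix of $H_V$ on $\{e,e',j,k\}$, yields
\[
\mu(U\triangle\{i,j\})\,\mu(U''\triangle\{i,k\})=\mu(U\triangle\{i,k\})\,\mu(U''\triangle\{i,j\}).
\]
Any two bases of a matroid are connected by single exchanges.
So $\mu(U''\triangle B)/\mu(U\triangle B)$ does not depend on $B\in\cB(U)$, as required.
\end{proof}

\section{Identifying pairs}\label{sec:pairs}

Let $\mu$ be an admissible weighting of a delta-matroid on $E$.
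Let $\Pi$ be a set of disjoint pairs in $E$ with weights $t:\Pi\to\mathbb{R}_{>0}$, and let $T$ be the set of unpaired elements.
For $X\subseteq T$ and $P\subseteq\Pi$, let $X_P$ be the union of $X$ and the pairs in $P$, and define
\[
\mu_\Pi(X)=\sum_{P\subseteq\Pi}\ \prod_{p\in P}t(p)\ \mu(X_P).
\]
If $\mu_\Pi$ is not identically zero, then it is a weighting of a delta-matroid on $T$ by Lemma~\ref{lem:identify}.
We write $\rho_\Pi$ for the function $\rho$ of that delta-matroid.

The next proposition is the heart of the paper.
A sum of two matrices with one positive eigenvalue may have two positive eigenvalues.
This cannot happen if both forms are nonpositive on a common hyperplane, an idea used by Anari, Liu, Oveis Gharan, and Vinzant~\cite{ALOV} to add log-concave polynomials.
We obtain such a hyperplane from the feasible sets that split a pair.
If there are none of the required kind, then the summands turn out to be proportional.

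\begin{proposition}\label{prop:key}
Suppose that $\mu_\Pi$ is not identically zero, and let $U\subseteq T$ with $\rho_\Pi(U)=2$.
Let $H$ be the $T\times T$ matrix with zero diagonal and $H_{ij}=\mu_\Pi(U\triangle\{i,j\})$ for $i\neq j$.
Then $H$ has at most one positive eigenvalue.
\end{proposition}
\begin{proof}
We use induction on $|\Pi|$, with $\mu$ fixed.
If $\Pi=\emptyset$, then this is \ref{L1}.

For $p\in\Pi$, let $\nu_p=\mu_{\Pi-\{p\}}$, which is a weighting of a delta-matroid on $T\cup p$.
Then
\begin{equation}\label{eq:split}
\mu_\Pi(X)=\nu_p(X)+t(p)\,\nu_p(X\cup p)\qquad\text{for all }X\subseteq T.
\end{equation}
Accordingly $H=H^0+t(p)H^1$, where the off-diagonal entries of $H^0$ and $H^1$ are $\nu_p(U\triangle\{i,j\})$ and $\nu_p((U\cup p)\triangle\{i,j\})$, and their diagonals are zero.
Since $\rho_\Pi(U)=2$, we have $H\neq0$ and
\begin{equation}\label{eq:far}
\nu_p(U\triangle Z)=\nu_p((U\cup p)\triangle Z)=0\qquad\text{for all }Z\subseteq T\text{ with }|Z|\leq1.
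\end{equation}

We claim that
\begin{equation}\label{eq:nohalf}
\nu_p(U\cup\{a\})=0\qquad\text{for all }p\in\Pi\text{ and }a\in p.
\end{equation}
Otherwise both $U$ and $U\cup p$ are at distance $1$ from the support of $\nu_p$, and by \eqref{eq:far} all elements of $T$ are idle at both sets.
Lemma~\ref{lem:one} then gives $H^0=H^1=0$, contradicting $H\neq0$.
This proves the claim.

For $a\in p\in\Pi$, define $r^a\in\mathbb{R}^T$ by $r^a_i=\nu_p((U\triangle\{i\})\cup\{a\})$.

\begin{case}
There are $p=\{a,b\}\in\Pi$ with $r^a\neq0$.
\end{case}
For $i\in T$, we have
\[
U\triangle\{i,a\}=(U\triangle\{i\})\cup\{a\}=(U\cup p)\triangle\{i,b\}.
\]
So by \eqref{eq:far} and \eqref{eq:nohalf}, both $U$ and $U\cup p$ are at distance exactly $2$ from the support of $\nu_p$.
Apply the induction hypothesis to $\Pi-\{p\}$ and each of these two sets.
Taking the principal submatrix on $T\cup\{a\}$ for $U$, and on $T\cup\{b\}$ for $U\cup p$, we see that both
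\[
\begin{pmatrix}H^0&r^a\\ (r^a)^T&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}H^1&r^a\\ (r^a)^T&0\end{pmatrix}
\]
have at most one positive eigenvalue.
By Lemma~\ref{lem:border}, the forms of $H^0$ and $H^1$ are nonpositive on the hyperplane orthogonal to $r^a$.
So is the form of $H$, and we are done.

\begin{case}
$r^a=0$ for every paired element $a$.
\end{case}
Let $\mathcal{Q}$ be the set of all $P\subseteq\Pi$ such that $\mu(U_P\triangle\{i,j\})>0$ for some distinct $i,j\in T$.
It is nonempty because $H\neq0$.
Fix $P\in\mathcal{Q}$.
Since $\rho_\Pi(U)=2$, the weighting $\mu$ vanishes on $U_P$ and on $U_P\triangle\{i\}$ for $i\in T$.

Let $a\in p\in\Pi$.
The set $U_P\triangle\{a\}$ contains exactly one element $a'$ of $p$ and splits no other pair.
So $\mu(U_P\triangle\{a\})$ occurs with a positive coefficient in $\nu_p(U\cup\{a'\})$, and it is zero by \eqref{eq:nohalf}.
Therefore $\rho(U_P)=2$.
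In the same way, $\mu(U_P\triangle\{i,a\})$ occurs with a positive coefficient in $r^{a'}_i$, and it is zero for all $i\in T$.

The rank-$2$ matroid with bases $\cB(U_P)$ has a base $\{i,j\}\subseteq T$, and every other non-loop forms a base with $i$ or with $j$.
Hence every paired element is idle at $U_P$.

For $P,P'\in\mathcal{Q}$, the set $U_P\triangle U_{P'}$ consists of paired elements.
By \ref{L2}, the matrices $H_{U_P}$ with $P\in\mathcal{Q}$ are positive multiples of each other.
As $H$ is a positive combination of their principal submatrices on $T$, it is a positive multiple of one of these submatrices.
The conclusion follows from \ref{L1}.
\end{proof}

\begin{theorem2}
Let $M=(E,\cF)$ be a delta-matroid, and let $\omega:\cF\to\mathbb{R}$ be either identically zero or a valuation of $M$.
Let $\Pi$ be a set of disjoint pairs in $E$, let $T$ be the set of unpaired elements, and let $t:\Pi\to\mathbb{R}_{>0}$.
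Suppose that $\mathcal{P}=\{F\in\cF:S(F)=\emptyset\}$ is nonempty, and let $d=\min_{F\in\mathcal{P}}|F\cap T|$.
Then $\sum_{F\in\mathcal{P},\,|F\cap T|=d}t(F)e^{\omega(F)}x^{F\cap T}$ is Lorentzian.
\end{theorem2}
\begin{proof}
Let $\mu$ be the admissible weighting of Lemma~\ref{lem:admissible}.
Then $d=\rho_\Pi(\emptyset)$, and the polynomial in question is
\[
h=\sum_{X\subseteq T,\ |X|=d}\mu_\Pi(X)\,x^X.
\]
By Lemmas~\ref{lem:identify} and~\ref{lem:lower}, its support is the set of bases of a matroid.
So we may assume that $d\geq2$.

As $h$ is multiaffine, a nonzero derivative of order $d-2$ has the form $\bigl(\prod_{i\in U}\partial_i\bigr)h$ for a set $U\subseteq T$ of size $d-2$.
The set $U$ is contained in a $d$-element set in the support of $\mu_\Pi$, and no set in that support is smaller.
Hence $\rho_\Pi(U)=2$, and $\mu_\Pi(U\triangle\{i,j\})=0$ whenever $i\in U$ or $j\in U$.
It follows that the Hessian of this derivative is the matrix $H$ of Proposition~\ref{prop:key}, which has at most one positive eigenvalue.
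\end{proof}

\begin{theorem1}
Let $M=(E,\cF)$ be a delta-matroid, $\Pi$ be a partition of $E$ into pairs, and $t:\Pi\to\mathbb{R}_{>0}$.
If $d=\min_{F\in\cF}|S(F)|$, then $\sum_{F\in\cF,\,|S(F)|=d}t(F)x^{S(F)}$ is Lorentzian.
\end{theorem1}
\begin{proof}
For each $p=\{a,b\}\in\Pi$, take four new elements $a'$, $b'$, $z_a$, $z_b$.
Let $N_p$ be the set system on them with feasible sets
\[
\emptyset,\qquad\{z_a,a'\},\qquad\{a',b'\},\qquad\{b',z_b\},\qquad\{z_a,a',b',z_b\}.
\]
It is the delta-matroid $M(A)$ for a skew-symmetric adjacency matrix $A$ of the path $z_aa'b'z_b$.
Let $M'$ be the direct sum of $M$ and all $N_p$.
In $M'$, use the pairs $\{a,a'\}$ for $a\in E$, where $\{a,a'\}$ has weight $\sqrt{t(p)}$ if $a\in p\in\Pi$.
The set of unpaired elements is $T=\{z_a:a\in E\}$.

Every $F\in\cF$ extends to a feasible set $F'$ of $M'$ with no exposed element.
Every such extension contains $z_a$ for all $a\in S(F)$, and exactly one of them contains no other element of $T$.
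Its weight is $t(F)$ times the product of $\sqrt{t(p)}$ over the pairs $p\in\Pi$ split by $F$.
So the polynomial of Theorem~\ref{thm:free} for $M'$, with $\omega\equiv0$, becomes the required one when we substitute $x_a/\sqrt{t(p)}$ for the variable of $z_a$.
\end{proof}

\section{Parity for $\Gamma$-graphic delta-matroids}\label{sec:complexity}

Hardness comes from the following problem, which Fortune, Hopcroft, and Wyllie~\cite{FHW} proved to be NP-complete.

\begin{tcolorbox}
\textsc{Directed Two Disjoint Paths}\\
\textbf{Input:} A digraph $D$ and four distinct vertices $s_1,t_1,s_2,t_2$.\\
\textbf{Problem:} Decide whether $D$ has vertex-disjoint directed paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.
\end{tcolorbox}

We may assume that no arc enters $s_1$ or $s_2$, and that every vertex is reachable from $\{s_1,s_2\}$.
By adding a new vertex entered by an arc from $s_1$ and an arc from $s_2$, we may also assume that the underlying graph $G$ is connected.

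\begin{lemma}\label{lem:linkage}
Let $D$ be as above, and let $g\in\Gamma$ with $2g\neq0$.
Let $\gamma(s_2)=\gamma(t_2)=g$, $\gamma(t_1)=-g$, and $\gamma(v)=0$ for all other vertices $v$.
Then the two paths exist if and only if $D$ has a $\gamma$-nonzero spanning branching with roots $s_1$ and $s_2$.
\end{lemma}
\begin{proof}
Since $G$ is connected and $\gamma$ is not identically zero, such a branching is $\gamma$-nonzero exactly when both of its components have nonzero sum.
Let $Y$ be the intersection of $\{t_1,t_2\}$ with the component of $s_1$.
The two sums are as follows.
\[
\begin{array}{c|cccc}
Y&\emptyset&\{t_1\}&\{t_2\}&\{t_1,t_2\}\\ \hline
\text{component of }s_1&0&-g&g&0\\
\text{component of }s_2&g&2g&0&g
\end{array}
\]
So the branching is $\gamma$-nonzero if and only if $Y=\{t_1\}$, and in that case it contains the two paths.
Conversely, the two paths extend to a spanning branching with roots $s_1$ and $s_2$ by repeatedly adding an arc from a covered vertex to an uncovered one.
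This branching has $Y=\{t_1\}$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Given a digraph $D$ with underlying graph $G$, a map $\gamma:V(G)\to\Gamma$, and a set $R\subseteq V(G)$, the existence of a $\gamma$-nonzero spanning branching with root set $R$ reduces in polynomial time to \textsc{$\Gamma$-Graphic Parity}, provided that no arc enters $R$.
The reduction adds no vertex with a nonzero label.
\end{lemma}
\begin{proof}
We may assume that every vertex $v\notin R$ is entered by an arc.
For each such $v$, add to $G$ a new component with two vertices labelled $0$, joined by one parallel edge for each arc entering $v$.
Pair each arc with the corresponding new edge.
An acyclic $\gamma$-nonzero set has exactly one edge in each new component.
So the feasible unions of pairs correspond to the acyclic $\gamma$-nonzero sets of arcs entering each vertex outside $R$ exactly once.
\end{proof}

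For the algorithm we need the following standard observation.

\begin{lemma}\label{lem:char2}
Let $A$ be a symmetric $E\times E$ matrix over a finite field of characteristic $2$.
Define $v$ by $v_e^2=A_{ee}$, and let
\[
A'=\begin{pmatrix}A+vv^T&v\\ v^T&0\end{pmatrix}
\]
be indexed by $E\cup\{z\}$.
Then $A'$ is skew-symmetric, and $X\subseteq E$ is feasible in $M(A)$ if and only if $X$ or $X\cup\{z\}$ is feasible in $M(A')$.
\end{lemma}
\begin{proof}
The matrix $A'$ is symmetric with zero diagonal, and so it is skew-symmetric.
Let $C=A'[X]$ and let $u$ be the restriction of $v$ to $X$.
Then
\[
\det A[X]=\det(C+uu^T)=\det C+u^T\operatorname{adj}(C)\,u=\det A'[X]+\det A'[X\cup\{z\}].
\]
One of the last two determinants is that of a skew-symmetric matrix of odd order and is therefore zero.
\end{proof}

\begin{theorem3}
Let $\Gamma$ be a finite abelian group.
If $2g=0$ for all $g\in\Gamma$, then \textsc{$\Gamma$-Graphic Parity} is solvable in polynomial time.
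Otherwise it is NP-complete, even if only three vertices have nonzero labels.
\end{theorem3}
\begin{proof}
The problem is clearly in NP, and the second statement follows from Lemmas~\ref{lem:linkage} and~\ref{lem:reduction}.

For the first statement, we may assume that $\Gamma$ is a subgroup of $\mathbb{Z}_2^k$ with $k\geq1$.
The proof of~\cite[Theorem~1.6]{KLO} constructs in polynomial time a symmetric matrix $A$ over $\GF(2^k)$ and sets $X$ and $Y$ such that $\mathcal{G}(G,\gamma)$ consists of the feasible sets of $M(A)\triangle X$ that avoid $Y$.
Here $Y$ is a set of pendant edges added to make all labels nonzero, and $X\subseteq Y$ is determined by~\cite[Lemma~4.4]{KLO}.

Let $A'$ and $z$ be as in Lemma~\ref{lem:char2}.
To $M(A')\triangle X$ add, for each $y\in Y$, a new element that lies in no feasible set, and pair it with $y$.
Pair $z$ with one more new element, which in a first instance lies in no feasible set and in a second instance lies in every feasible set.
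Both delta-matroids are twists of delta-matroids represented by skew-symmetric matrices.
By Lemma~\ref{lem:char2}, the original instance has a feasible union of pairs if and only if one of these two instances does.
The algorithm of Geelen, Iwata, and Murota~\cite{GIM} decides both in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:directed}]
For $k=2$, delete the arcs entering the prescribed roots, label every vertex by $1\in\mathbb{Z}_2$, and apply Lemma~\ref{lem:reduction} and Theorem~\ref{thm:dichotomy}.

For $k\geq3$, apply Lemma~\ref{lem:linkage} with $\Gamma=\mathbb{Z}_k$ and $g=1$.
For each vertex $v$, choose $n_v\in\{0,\dots,k-1\}$ with $n_v+1\equiv\gamma(v)\pmod k$, and add $n_v$ new vertices, each entered by a single arc from $v$.
Every spanning branching with roots $s_1$ and $s_2$ contains all new arcs.
So the order of each of its components is congruent modulo $k$ to the sum of $\gamma$ over the original vertices in that component.
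\end{proof}

\end{document}
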